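\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\seq}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\zfm}{\mathsf{ZF}^-}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
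\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Higher Souslin Hypothesis and Greatly Mahlo Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the Continuum Hypothesis holds and there are no $\om_2$-Souslin trees, then $\om_2$ is greatly Mahlo in $L$. More generally, for every infinite cardinal $\mu$, if $2^\mu=\mu^+$ and there are no $\mu^{++}$-Souslin trees, then $\mu^{++}$ is greatly Mahlo in $L$. Thus the weakly compact cardinal in the theorem of Laver and Shelah cannot be replaced by a Mahlo cardinal, or by any level of the Mahlo hierarchy short of the last.

In the first part of the paper, we show that the absence of Souslin trees forces a certain class of trees to be special, and that it therefore turns partial square sequences into larger ones. In the second part, we show that in $L$ this enlargement corresponds to the Mahlo operation, and we iterate it $(\mu^{+++})^L$ times.
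\end{abstract}

\maketitle

\section{Introduction}

One way to compare compactness principles at small cardinals is to measure their consistency strength. This paper concerns one of the oldest principles for which the measurement is incomplete: the assertion that $\ch$ holds and there are no $\om_2$-Souslin trees.

Laver and Shelah \cite{LS} obtained a model of this assertion from a weakly compact cardinal, and it has since been a problem whether less would do. The known lower bounds come from building a Souslin tree out of a morass or a square sequence. Since a Mahlo cardinal suffices to destroy these objects, such an argument cannot by itself give more than a Mahlo cardinal. Our main result places the strength above the whole Mahlo hierarchy.

\begin{theorem}\label{thm:main}
Let $\mu$ be an infinite cardinal with $2^\mu=\mu^+$. If there is no $\mu^+$-complete $\mu^{++}$-Souslin tree, then $\mu^{++}$ is greatly Mahlo in $L$.

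In particular, if $\ch$ holds and there are no $\om_2$-Souslin trees, then $\om_2$ is greatly Mahlo in $L$.
\end{theorem}

The proof rests on a combinatorial theorem which does not mention $L$. It says that the Souslin Hypothesis, which on its face supplies one large antichain in each tree, in fact specializes many trees. The terms are defined in Section \ref{sec:closed}.

\begin{theorem}\label{thm:special}
Let $\mu$ be an infinite cardinal with $2^\mu=\mu^+$, and suppose that there is no $\mu^+$-complete $\mu^{++}$-Souslin tree. If the long inner nodes of a closed tree on $\mu^{++}$ form a squared set, then the restriction of the tree to some club is special.
\end{theorem}

We do not reach an equiconsistency: the interval between a greatly Mahlo cardinal and a weakly compact cardinal remains open.

Let us fix terminology and describe the background. For a regular cardinal $\ka$, a \emph{$\ka$-tree} is a tree of height $\ka$ with levels of size less than $\ka$. It is \emph{Souslin} if it has no chain or antichain of size $\ka$, and it is \emph{$\lam$-complete} if every chain of size less than $\lam$ has an upper bound. The large cardinal notion in Theorem \ref{thm:main} is due to Baumgartner, Taylor, and Wagon \cite{BTW}.

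\begin{definition}\label{def:gm}
For $X\seq\ka$, let $\tr(X)$ be the set of regular uncountable $\be<\ka$ such that $X\cap\be$ is stationary in $\be$. An inaccessible cardinal $\ka$ is \textbf{greatly Mahlo} if there is a proper normal filter on $\ka$ which contains the set of regular cardinals below $\ka$ and is closed under $X\mapsto X\cap\tr(X)$.
\end{definition}

Equivalently, $\ka$ is $\ka^+$-Mahlo. Every weakly compact cardinal is greatly Mahlo.

Under $\mathsf{GCH}$ the lower bound is understood. Gregory \cite{Gregory} showed that $\mathsf{GCH}$ and the absence of $\om_2$-Souslin trees make $\om_2$ Mahlo in $L$, and Rinot \cite{Rinot} improved Mahlo to weakly compact. These arguments use $2^{\om_1}=\om_2$ to guess antichains, so they do not apply to the Laver--Shelah model, where $2^{\om_1}=\om_3$.

Ben-Neria and Gilton \cite{BG} combined the Laver--Shelah construction with Club Stationary Reflection. They close their paper by asking whether a weakly compact cardinal is needed for a model with $2^{\om_1}=\om_3$ in which $\om_2$-Aronszajn trees exist and are all special. For special trees, an answer can be read off from Shelah and Stanley \cite{SSnonspecial}, who construct a nonspecial $\om_2$-Aronszajn tree whenever $\om_2$ is not weakly compact in $L$. That construction does not yield a Souslin tree. The difficult form of the question is the one in which only Souslin trees are excluded, and this is the form we address.

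Assuming only $2^\mu=\mu^+$, Shelah and Stanley \cite{SSsuper} proved that the absence of $\mu^{++}$-Souslin trees makes $\mu^{++}$ inaccessible in $L$. They did so by building what they called a super-Souslin tree from a morass; see also Velleman \cite{Velleman}. Lambie-Hanson and Rinot \cite{LHR} built a super-Souslin tree from $\diamondsuit(\mu^+)$ and Baumgartner's square $\square^B_{\mu^+}$, and so raised the bound to a Mahlo cardinal for uncountable $\mu$. Theorem \ref{thm:main} improves both results.

Greatly Mahlo cardinals have appeared at $\om_2$ before, in Mitchell's theorem on $I[\om_2]$ \cite{Mitchell} and in the theorem of Krueger and Schimmerling \cite{KS} on partial squares. There the large cardinal is needed because partial squares are absent. Here it is needed because the Souslin Hypothesis keeps producing them.
\vspace{3mm}

We now outline the argument, in which $\lam=\mu^+$ and $\ka=\mu^{++}$. Three points call for comment.

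\textbf{(1) Antichains as a Source of Information.} We take from \cite{SSsuper} the idea of treating $\mu$ many antichains at once, and of replacing guessing by the pigeonhole principle on $\mu$-tuples of nodes. We build $\mu$ many trees together with $\lam$ many ascent paths, in such a way that every tuple of nodes on a level meets most of the paths. Limit levels are formed along a square sequence, as in Jensen's construction \cite{Jensen}. Our paths are required to cohere only along an auxiliary tree order on $\ka$. As a result, large antichains in our trees do not give a contradiction. Instead they give a function which specializes the auxiliary tree.

\textbf{(2) Limit Levels of Small Cofinality.} At these levels a new node of a path must bound the earlier ones and also meet $\mu$ many prescribed tuples. We make the paths cohere modulo a good ultrafilter on $\mu$, which reduces each such task to finitely many requirements at a time. This treats all $\mu$ uniformly and uses no diamond principle.

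\textbf{(3) Iterating the Argument.} The construction in (1) needs a partial square on the non-maximal nodes of the auxiliary tree. The specializing function then returns a partial square which covers the maximal nodes too. If $U\in L$ and the complement of $U$ carries a partial square, a suitable auxiliary tree passes from $U$ to $\tr(U)^L$. Some care is needed, since a union of two partial squares need not be a partial square. We keep the pieces apart by a condensation argument modelled on \cite[\S6]{Jensen}.

\textbf{Structure of this work:} The remainder of this section states the two outside results that we use. Section \ref{sec:closed} introduces closed trees and squared sets, and Section \ref{sec:special} proves Theorem \ref{thm:special}. Section \ref{sec:L} constructs the closed trees that we need in $L$. Section \ref{sec:final} combines these to prove Theorem \ref{thm:main}.

\subsection{Conventions and Good Ultrafilters}

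Throughout, $\mu$ is an infinite cardinal, $\lam=\mu^+$, and $\ka=\mu^{++}$. We write $S$ for the set of ordinals below $\ka$ of cofinality $\lam$. Cofinalities are computed in $V$ unless we say otherwise. For a set of ordinals $X$, let $\acc(X)=\{\de\in X:\de=\sup(X\cap\de)>0\}$.

An ultrafilter $\cU$ on $\mu$ is \emph{good} if it is countably incomplete and has the following property. Whenever $g:[\mu]^{<\om}\to\cU$ satisfies $g(F)\supseteq g(F')$ for $F\seq F'$, there is $h:[\mu]^{<\om}\to\cU$ with $h(F)\seq g(F)$ and $h(F\cup F')=h(F)\cap h(F')$ for all $F,F'$. Every infinite cardinal carries a good ultrafilter. This was proved by Keisler \cite{Keisler} from $2^\mu=\mu^+$ and by Kunen \cite{Kunen} in $\mathsf{ZFC}$. When $\mu=\om$, any nonprincipal ultrafilter is good.

We fix a good ultrafilter $\cU$ on $\mu$, and ``almost all $\xi$'' refers to $\cU$. We use it only through the following standard consequence.

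\begin{lemma}\label{lem:good}
Let $|\Phi|\le\mu$ and $g:[\Phi]^{<\om}\to\cU$. There are finite sets $\Phi_\xi\seq\Phi$, for $\xi<\mu$, such that
\begin{enumerate}
\item each $\varphi\in\Phi$ belongs to $\Phi_\xi$ for almost all $\xi$;
\item $\xi\in g(\Phi_\xi)$ whenever $\Phi_\xi\ne\es$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Phi\seq\mu$. Fix $Z_0\supseteq Z_1\supseteq\cdots$ in $\cU$ with empty intersection. Apply goodness to the map $F\mapsto Z_{|F|}\cap\bigcap\{g(F'):F'\seq F\cap\Phi\}$ to obtain $h$, and let $\Phi_\xi=\{\varphi\in\Phi:\xi\in h(\{\varphi\})\}$. Then (1) is clear. If $F\seq\Phi_\xi$ is finite and nonempty, then $\xi\in h(F)\seq Z_{|F|}\cap g(F)$. So $\Phi_\xi$ is finite and (2) holds.
\end{proof}

\subsection{Global Square}

Let $\be$ be a limit ordinal which is singular in $L$. We write $s(\be)$ for the least $s$ such that $\be\seq J_s$ and some function definable over $J_s$ from parameters maps a bounded subset of $\be$ cofinally into $\be$.

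Suppose that $L_\nu\models\zfm$ and that $\be$ is a regular cardinal of $L_\nu$. Then $L_\nu=J_\nu$, and every function from a bounded subset of $\be$ into $\be$ which is definable over some $J_s$ with $s\le\nu$ belongs to $L_\nu$. Hence
\begin{equation}\label{eq:below}
\nu<s(\be).
\end{equation}

\begin{theorem}[Jensen {\cite[\S5]{Jensen}}; see also {\cite[VI.6]{Devlin}}]\label{thm:square}
There is a sequence $\la G_\be\ra$ in $L$, indexed by the limit ordinals $\be<\ka$ which are singular in $L$, with the following properties.
\begin{enumerate}
\item $G_\be$ is club in $\be$ and $\otp(G_\be)<\be$.
\item If $\de\in\acc(G_\be)$, then $\de$ is singular in $L$ and $G_\de=G_\be\cap\de$.
\item Suppose that $\be$ has uncountable cofinality and is a regular uncountable cardinal of some $L_\nu\models\zfm$. Let $a\in J_{s(\be)}$. Then for all sufficiently large $\de\in\acc(G_\be)$ there is a $\Sigma_0$-elementary map $\pi:J_{s(\de)}\to J_{s(\be)}$ such that $\pi\res\de$ is the identity, $\pi(\de)=\be$, and $a\in\ran(\pi)$.
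\end{enumerate}
\end{theorem}

Clause (3) is usually left out of the statement of global square, but it is the means by which (2) is proved. Let $n$ be least such that $\be$ is singularized by a $\Sigma_{n+1}(J_{s(\be)})$ function. In Jensen's construction, the limit points $\de$ of $G_\be$ are the sets $X\cap\be$ for an increasing chain of hulls $X$ whose union is the $n$th reduct of $J_{s(\be)}$. The inverse of the collapse of $X$ extends to an embedding $\pi$ into $J_{s(\be)}$, and the proof of coherence shows that its domain is $J_{s(\de)}$. Each element of $J_{s(\be)}$ is definable from a member of the reduct and the standard parameters, and so it enters the range of $\pi$ once that member is in $X$.

\section{Closed Trees and Squared Sets}\label{sec:closed}

This section introduces the two kinds of object between which our argument alternates. Nothing here depends on cardinal arithmetic.

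\begin{definition}
A set $A\seq S$ is \textbf{squared} if there is a sequence $\la c_\be:\be\in A\ra$ such that
\begin{enumerate}
\item each $c_\be$ is a club in $\be$ of order type $\lam$;
\item $c_\be\cap\de=c_\ga\cap\de$ whenever $\de\in\acc(c_\be)\cap\acc(c_\ga)$.
\end{enumerate}
We say that $A$ is \textbf{almost squared} if $A\cap D$ is squared for some club $D\seq\ka$.
\end{definition}

So $A$ is squared when it carries a partial square sequence. Both properties pass to subsets.

\begin{definition}
A \textbf{closed tree} on $\ka$ is a pair $(E,\prec)$, where $E\seq\ka$ and $\prec$ is a strict partial order on $E$ contained in $<$, such that for each $\be\in E$ the set $P(\be)=\{\ga:\ga\prec\be\}$ is linearly ordered by $\prec$ and contains all of its limit points below $\be$.

A node $\be\in E$ is a \textbf{successor node} if $P(\be)$ has a largest element, and a \textbf{limit node} if $P(\be)$ is nonempty and has no largest element. It is \textbf{long} if it is a limit node and $\be\in S$. It is \textbf{inner} if it is not $\prec$-maximal.

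The tree is \textbf{special} if there is a function $f$ from its successor nodes into $\lam$ such that $f(\ga)\neq f(\be)$ whenever $\ga\prec\be$ are successor nodes.
\end{definition}

Note that $P(\ga)=P(\be)\cap\ga$ when $\ga\prec\be$, and that $P(\be)$ is club in $\be$ when $\be$ is a limit node. If $D\seq\ka$ is club, then the restriction of $\prec$ to $E\cap D$ is again a closed tree. Every long node which lies in $\acc(D)$ remains long in the restriction.

\begin{lemma}\label{lem:specialsquare}
The long nodes of a special closed tree form a squared set.
\end{lemma}
\begin{proof}
Let $f$ witness that $(E,\prec)$ is special. For $\be\in E$ and $j<\lam$, let
$$
r_\be(j)=\sup\{\ga\prec\be:\ga\text{ is a successor node and }f(\ga)<j\}.
$$
The function $r_\be$ is nondecreasing and continuous. Suppose that $\be$ is long. Since $f$ is injective on chains, $r_\be(j)$ is the supremum of at most $\mu$ ordinals, and so it is below $\be$. The successor nodes are cofinal in $P(\be)$. Therefore $c_\be=\ran(r_\be)\setminus\{0\}$ is a club in $\be$ of order type $\lam$, and $c_\be\seq P(\be)$.

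Let $\de\in\acc(c_\be)$, so that $\de\prec\be$. If $r_\be(j)<\de$, then $r_\de(j)=r_\be(j)$. If $r_\be(j)\ge\de$, then $j$ lies above every $j'$ with $r_\be(j')<\de$, and it follows that $r_\de(j)=\de$. Thus $c_\be\cap\de=(\ran(r_\de)\cap\de)\setminus\{0\}$, which depends only on $\de$.
\end{proof}

The next lemma lets us combine partial squares which live on separate parts of a tree.

\begin{lemma}\label{lem:glue}
Let $(E,\prec)$ be a closed tree, and let $\ell$ be a function on $E$ with $\ell(\ga)=\ell(\be)$ whenever $\ga\prec\be$. Let $A$ be a set of long nodes such that $\{\be\in A:\ell(\be)=\iota\}$ is squared for each $\iota$. Then $A$ is squared, with witnessing clubs $c_\be\seq P(\be)$.

In particular, any squared set of long nodes has witnessing clubs $c_\be\seq P(\be)$.
\end{lemma}
\begin{proof}
For each $\iota$, fix a witness $\la d_\be:\be\in A,\ \ell(\be)=\iota\ra$, and let $c_\be=d_\be\cap P(\be)$. This is a club in $\be$ of order type $\lam$. Suppose that $\de\in\acc(c_\be)\cap\acc(c_\ga)$. Then $\de\prec\be$ and $\de\prec\ga$, so $\ell(\be)=\ell(\ga)$, and hence $d_\be\cap\de=d_\ga\cap\de$. Also $P(\be)\cap\de=P(\de)=P(\ga)\cap\de$. The last assertion is the case of constant $\ell$.
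\end{proof}

\section{The Souslin Hypothesis and Specializing Closed Trees}\label{sec:special}

In this section we assume that $2^\mu=\lam$, so that $\lam^\mu=\lam$. We first construct a family of trees and paths from a given closed tree. We then show that large antichains in these trees specialize it.

\subsection{Trees with Many Paths}

Choose functions $u_i:\mu\to\om$, for $i<\lam$, any two of which differ at almost all $\xi$. This can be done by recursion: given $u_{i'}$ for $i'<i$, apply Lemma \ref{lem:good} to $\Phi=i$, and choose $u_i(\xi)$ different from $u_{i'}(\xi)$ for all $i'\in\Phi_\xi$. Let $I=\mu\times\om\times\om$, and for $i<\lam$ and $\xi<\mu$ let
$$
K(i,\xi)=\{(\xi,u_i(\xi),n):n<\om\}\seq I.
$$

We will build downward closed trees $T_x\seq{}^{<\ka}2$ for $x\in I$. We write $T_x(\be)$ for $T_x\cap{}^\be2$. A \emph{tuple at level $\be$} is an element $b$ of $\prod_{x\in I}T_x(\be)$. For $\ga<\be$, we write $b\res\ga$ for the tuple $x\mapsto b(x)\res\ga$.

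\begin{definition}
Let $a$ and $b$ be tuples at the same level, and let $i<\lam$.
\begin{enumerate}
\item $a\equiv_i b$ if for almost all $\xi$, $a(x)=b(x)$ for every $x\in K(i,\xi)$.
\item $a\approx_i b$ if for almost all $\xi$, $a(x)=b(x)$ for infinitely many $x\in K(i,\xi)$.
\end{enumerate}
\end{definition}

The first relation is an equivalence relation, and $a\approx_i b\equiv_i b'$ implies $a\approx_i b'$. Both relations are preserved by any map which acts on tuples coordinate by coordinate, and in particular by restriction to a lower level.

\begin{proposition}\label{prop:paths}
Let $(E,\prec)$ be a closed tree whose long nodes form a squared set. Then there are $\lam$-complete $\ka$-trees $T_x\seq{}^{<\ka}2$ for $x\in I$, in which every node has two immediate successors and has extensions to all higher levels, and there are tuples $a^i_\be$ at level $\be$, for $\be\in E$ and $i<\lam$, such that:
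\begin{enumerate}
\item[(A)] if $\ga\prec\be$, then $a^i_\be\res\ga\equiv_i a^i_\ga$ for all $i<\lam$;
\item[(B)] if $\be\in E$ and $b$ is a tuple at level $\be$, then $\{i<\lam:b\approx_i a^i_\be\}$ contains a club in $\lam$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:glue}, fix coherent clubs $c_\be\seq P(\be)$ for the long nodes $\be$. If $\de\in\acc(c_\be)$, let $c_\de=c_\be\cap\de$; this does not depend on $\be$. Let $E^*\seq E$ be the set of $\de$ for which $c_\de$ is now defined. For $\de\in E^*$, let $\theta_\de=\otp(c_\de)$, and let $\la\de(j):j<\theta_\de\ra$ enumerate $c_\de$ increasingly. Then $\theta_\de=\lam$ if $\de$ is long, and $\theta_\de<\lam$ otherwise. If $j<\theta_\de$ is a nonzero limit ordinal, then $\de(j)\in E^*$, $c_{\de(j)}=c_\de\cap\de(j)$, and $\theta_{\de(j)}=j$.

The construction is by recursion on $\be<\ka$. At stage $\be$ we first define the levels $T_x(\be)$. Each has size at most $\lam$, and contains an extension of every earlier node of $T_x$. If $\be\in E$, we then do three more things. We fix an enumeration $\la b^\be_\nu:\nu<\lam\ra$ of the tuples at level $\be$, using $\lam^\mu=\lam$. We define the tuples $a^i_\be$ and verify (A) and (B) at $\be$. Finally, for all $\ga\prec\be$ and $j<\lam$, we fix a map $\si^{\ga,\be}_j$ as in the following claim.

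\begin{claim}\label{claim:maps}
Suppose that (A) holds at $\be$, and let $\ga\prec\be$ and $j<\lam$. There is a map $\si$ which, for each $x\in I$, sends each node of $T_x(\ga)$ to an extension in $T_x(\be)$, and which satisfies $\si(a^i_\ga)\equiv_i a^i_\be$ for all $i\le j$.
\end{claim}
\noindent\emph{Proof.}
For finite $F\seq j+1$, let $g(F)$ be the set of $\xi$ such that the values $u_i(\xi)$ for $i\in F$ are distinct, and such that $a^i_\be\res\ga$ and $a^i_\ga$ coincide on $K(i,\xi)$ for each $i\in F$. Then $g(F)\in\cU$. Take the sets $\Phi_\xi\seq j+1$ given by Lemma \ref{lem:good}. The sets $K(i,\xi)$ with $\xi<\mu$ and $i\in\Phi_\xi$ are pairwise disjoint. If $x$ lies in such a set $K(i,\xi)$, send the node $a^i_\ga(x)$ of $T_x$ to its extension $a^i_\be(x)$. Send all other nodes to arbitrary extensions.
\qed(Claim \ref{claim:maps})
\vspace{2mm}

\textbf{Canonical extensions.} Suppose that $\de\in E^*$ and that all stages below $\de$ are complete. Given $j<\theta_\de$ and $t\in T_x(\de(j))$, define $t_k\in T_x(\de(k))$ for $j\le k<\theta_\de$ by
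$$
t_j=t,\qquad t_{k+1}=\si^{\de(k),\de(k+1)}_k(t_k),\qquad t_k=\bigcup_{j\le k'<k}t_{k'}\ \text{ for limit }k>j.
$$
In the limit case $\cf(\de(k))\le\mu$, and $t_k$ is a node because we keep all branches at such levels (see below). Let $t^\de=\bigcup_k t_k$. For a tuple $b$ at level $\de(j)$, define $b^\de$ coordinatewise. It is immediate from the definition and the coherence of the clubs that
\begin{equation}\label{eq:canon}
\begin{aligned}
(t^\de\res\de(k))^\de&=t^\de&&\text{for }j\le k<\theta_\de,\\
t^\de\res\de(k)&=t^{\de(k)}&&\text{for limit $k$ with }j<k<\theta_\de.
\end{aligned}
\end{equation}

\textbf{The levels.} Let $T_x(0)=\{\es\}$, and give each node both of its immediate successors. If $\be$ is a limit ordinal of cofinality at most $\mu$, let $T_x(\be)$ consist of all $t\in{}^\be2$ whose proper initial segments lie in $T_x$. There are at most $\lam^\mu=\lam$ of these. If $\be$ is a long node, let
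$$
T_x(\be)=\{t^\be:t\in T_x(\be(j))\text{ for some }j<\lam\}.
$$
If $\be\in S$ is not a long node, choose one branch of length $\be$ through each earlier node, which is possible by the closure at smaller cofinalities, and let $T_x(\be)$ consist of these branches. In each case every earlier node has an extension in $T_x(\be)$. The resulting trees are $\lam$-complete.
\vspace{2mm}

\textbf{The paths.} Let $\be\in E$ and $i<\lam$. There are two cases.

\underline{Case 1: $\be\in E^*$ and $i<\theta_\be$.} This covers all $i$ when $\be$ is long. Let
$$
a^i_\be=\big(a^i_{\be(i)}\big)^\be.
$$
We check by induction on $k\in[i,\theta_\be)$ that $a^i_\be\res\be(k)\equiv_i a^i_{\be(k)}$. For $k=i$ this is trivial. The step from $k$ to $k+1$ follows from the choice of $\si^{\be(k),\be(k+1)}_k$, since $i\le k$. If $k>i$ is a limit, then Case 1 applied to $i$ at stage $\be(k)$, and so the two tuples are equal by \eqref{eq:canon}. Any $\ga\prec\be$ is a $\prec$-predecessor of some $\be(k)$ with $k\geq i$. So (A) at $\be(k)$ gives $a^i_\be\res\ga\equiv_i a^i_\ga$.

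\underline{Case 2: otherwise.} Then $\be$ is not long. Call a tuple $b$ at level $\be$ \emph{$i$-admissible} if $b\res\ga\approx_i a^i_\ga$ for all $\ga\prec\be$. By (A) below $\be$, it suffices to check this for $\ga$ in a cofinal subset of $P(\be)$. Let $B(\be,i)$ consist of the tuples $b^\be_\nu$ for $\nu<i$ together with, if $\be\in E^*$, the tuples
$$
\big(b^{\be(k)}_\nu\big)^\be\qquad\text{for }k<\theta_\be\text{ and }\nu<i.
$$
Then $|B(\be,i)|\le\mu$. We take $a^i_\be$ to be a tuple as in the next claim. This secures (A).

\begin{claim}\label{claim:free}
There is a tuple $a$ at level $\be$ such that $a\res\ga\equiv_i a^i_\ga$ for all $\ga\prec\be$, and $b\approx_i a$ for every $i$-admissible $b\in B(\be,i)$.
\end{claim}
\noindent\emph{Proof.}
Since $\be$ is not long, $P(\be)$ has a cofinal subset $\Gamma$ of size at most $\mu$. (It may be empty or a singleton.) Let $B$ be the set of $i$-admissible members of $B(\be,i)$, and let $\Phi$ be the disjoint union of $\Gamma$ and $B$. For finite $F\seq\Phi$, let $g(F)$ be the set of $\xi$ such that
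\begin{itemize}
\item for $\ga<\ga'$ in $F\cap\Gamma$, the tuples $a^i_{\ga'}\res\ga$ and $a^i_\ga$ coincide on $K(i,\xi)$;
\item for $\ga\in F\cap\Gamma$ and $b\in F\cap B$, the tuples $b\res\ga$ and $a^i_\ga$ agree at infinitely many points of $K(i,\xi)$.
\end{itemize}
Then $g(F)\in\cU$. Take the sets $\Phi_\xi$ given by Lemma \ref{lem:good}.

Fix $\xi<\mu$; we define $a$ on $K(i,\xi)$. For $x\in K(i,\xi)$, let $t(x)=a^i_{\ga}(x)$ where $\ga=\max(\Phi_\xi\cap\Gamma)$, or let $t(x)=\es$ if $\Phi_\xi\cap\Gamma$ is empty. For each of the finitely many $b\in\Phi_\xi\cap B$, there are infinitely many $x\in K(i,\xi)$ with $t(x)\seq b(x)$. Choose pairwise disjoint infinite sets $Z_b$ of such $x$. Let $a(x)=b(x)$ for $x\in Z_b$, and for the remaining $x\in K(i,\xi)$ let $a(x)$ be any extension of $t(x)$ in $T_x(\be)$. Outside $\bigcup_\xi K(i,\xi)$, define $a$ arbitrarily.

If $\ga\in\Phi_\xi\cap\Gamma$, then $a\res\ga$ and $a^i_\ga$ coincide on $K(i,\xi)$. If $b\in\Phi_\xi\cap B$, then $a$ and $b$ agree at infinitely many points of $K(i,\xi)$. Hence $a\res\ga\equiv_i a^i_\ga$ for $\ga\in\Gamma$, and $b\approx_i a$ for $b\in B$. The other $\ga\prec\be$ are handled by (A) at a member of $\Gamma$ above $\ga$.
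\qed(Claim \ref{claim:free})
\vspace{2mm}

\textbf{Verification of (B).} Let $b$ be a tuple at level $\be$. For each $\ga\prec\be$, use (B) at $\ga$ to fix a club $C_\ga\seq\lam$ such that $b\res\ga\approx_i a^i_\ga$ for all $i\in C_\ga$.

Suppose first that $\be$ is not long, and let $\Gamma\seq P(\be)$ be cofinal of size at most $\mu$. Write $b=b^\be_\nu$. Take any $i\in\bigcap_{\ga\in\Gamma}C_\ga$ with $i>\nu$, and with $i\ge\theta_\be$ if $\be\in E^*$. Then Case 2 applies to $i$, and $b$ is an $i$-admissible member of $B(\be,i)$. So $b\approx_i a^i_\be$.

Now suppose that $\be$ is long. Each $b(x)$ is a canonical extension, and $|I|<\lam$. So by \eqref{eq:canon} there is $k<\lam$ with $b=(b\res\be(k))^\be$. Write $b\res\be(k)=b^{\be(k)}_\nu$. Let $i>k,\nu$ be a limit ordinal which belongs to $C_{\be(m)}$ for all $m<i$. Such $i$ form a club. Put $\de=\be(i)$. Since $\theta_\de=i$, the tuple $a^i_\de$ was chosen in Case 2. By \eqref{eq:canon},
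$$
b\res\de=\big(b^{\de(k)}_\nu\big)^\de\in B(\de,i).
$$
This tuple is $i$-admissible, because $\{\be(m):m<i\}$ is cofinal in $P(\de)$. Hence $b\res\de\approx_i a^i_\de$. Now $b=(b\res\de)^\be$ by \eqref{eq:canon}, and $a^i_\be=(a^i_\de)^\be$ by Case 1. Canonical extension acts coordinatewise, so $b\approx_i a^i_\be$.
\end{proof}

\subsection{From Antichains to a Specializing Function}

We can now prove the combinatorial theorem from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $(E,\prec)$ be the given closed tree. Its maximal nodes form an antichain, and so they can all receive one extra color. We may therefore replace the tree by the closed tree of its inner nodes, and assume that the set of all long nodes is squared. Take $T_x$ and $a^i_\be$ as in Proposition \ref{prop:paths}.

By hypothesis, no $T_x$ is Souslin. Since every node splits, a chain of size $\ka$ would give an antichain of size $\ka$. So each $T_x$ has an antichain $A_x$ of size $\ka$, and its members have unboundedly many heights. Let $D$ be the club of nonzero $\de<\ka$ such that, for all $\ga<\de$ and $x\in I$, some member of $A_x$ has height strictly between $\ga$ and $\de$.

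Let $\be$ be a successor node of the restriction of $(E,\prec)$ to $D$, and let $\be^-$ be its immediate predecessor in the restriction. Choose a tuple $z_\be$ at level $\be$ such that each $z_\be(x)$ extends a member of $A_x$ of height strictly between $\be^-$ and $\be$. By (B), choose $i_\be<\lam$ with $z_\be\approx_{i_\be}a^{i_\be}_\be$. Define
$$
f(\be)=\big(i_\be,\ \{x\in I:z_\be(x)=a^{i_\be}_\be(x)\}\big).
$$
As $2^\mu=\lam$, the function $f$ takes at most $\lam$ values.

Suppose that $\ga\prec\be$ are successor nodes of the restriction and that $f(\ga)=f(\be)=(i,Y)$. For almost all $\xi$, the set $Y$ meets $K(i,\xi)$, and by (A) the tuples $a^i_\be\res\ga$ and $a^i_\ga$ coincide on $K(i,\xi)$. Fix such a $\xi$, and fix $x\in Y\cap K(i,\xi)$. Then
$$
z_\ga(x)=a^i_\ga(x)\seq a^i_\be(x)=z_\be(x).
$$
So $z_\be(x)$ extends a member of $A_x$ of height below $\ga$. It also extends a member of height above $\be^-\ge\ga$. This contradicts the fact that $A_x$ is an antichain.
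\end{proof}

We will apply the theorem through the following corollary. The first clause enlarges partial squares, and the second says that the enlargement can never be complete. For uncountable $\mu$, the second clause is essentially contained in \cite{LHR}.

\begin{corollary}\label{cor:engine}
Suppose that $2^\mu=\lam$ and that there is no $\lam$-complete $\ka$-Souslin tree.
\begin{enumerate}
\item If the long inner nodes of a closed tree form a squared set, then the set of all its long nodes is almost squared.
\item $S$ is not almost squared.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), let $D$ be given by Theorem \ref{thm:special}. The long nodes in $\acc(D)$ are long in the restriction to $D$, so they form a squared set by Lemma \ref{lem:specialsquare}.

For (2), suppose that $S\cap C$ is squared, where $C$ is club. Then Theorem \ref{thm:special} applies to the closed tree $(C,<)$. Its restriction to any club is a chain with $\ka$ many successor nodes, and so is not special.
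\end{proof}

\section{Closed Trees in $L$}\label{sec:L}

We now construct the trees to which Corollary \ref{cor:engine} will be applied. The first subsection provides an initial partial square. The second attaches a closed tree to the points at which given sets of $L$ fail to reflect. This section uses no hypothesis on Souslin trees or cardinal arithmetic.

\subsection{Singular Ordinals}

The clubs $G_\be$ of Theorem \ref{thm:square} can have order type larger than $\lam$. To shorten them coherently, we thin them so that all nodes on a branch share a bound for their heights.

\begin{lemma}\label{lem:singular}
The set of $\be\in S$ which are singular in $L$ is squared, with witnessing clubs $c^0_\be\seq\acc(G_\be)$.
\end{lemma}
\begin{proof}
Let $E$ be the set of limit ordinals below $\ka$ which are singular in $L$. For $\be\in E$, let $h(\be)=\otp(G_\be)<\be$. On $\acc(G_\be)$ we have $h(\de)=\otp(G_\be\cap\de)$. Thus $h$ is a continuous order isomorphism from $\acc(G_\be)$ onto the set of nonzero limit ordinals below $h(\be)$.

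For $\be\in E$, put $\be_0=\be$ and $\be_{l+1}=h(\be_l)$, stopping at the first $k\ge1$ with $\be_k\notin\acc(G_\be)$. Call this number $k(\be)$; it exists because the sequence decreases. For $l<k(\be)$ we have $G_{\be_l}=G_\be\cap\be_l$. Let $\rho(\be)=\min(G_\be\setminus\be_{k(\be)})$. Define $\de\prec\be$ if
$$
k(\de)=k(\be),\qquad\rho(\de)=\rho(\be),\qquad\text{and}\qquad\de_l\in\acc(G_{\be_l})\text{ for all }l<k(\be).
$$
By coherence, $\prec$ is transitive. Suppose that $\de<\de'$ are both in $P(\be)$. Then $\de_l<\de'_l$ for all $l\le k(\be)$, by induction on $l$. Hence $\de_l\in\acc(G_{\de'_l})$ for $l<k(\be)$, and so $\de\prec\de'$.

We next describe $P(\be)$. Write $k=k(\be)$, and let
$$
Q=\{\de:h^l(\de)\in\acc(G_{\be_l})\text{ for all }l<k\},
$$
where $h^l$ is the $l$th iterate of $h$. Clearly $P(\be)\seq Q$. By the continuity of $h$, the set $Q$ is closed below $\be$, and $h^k$ is increasing on $Q$ with values below $\be_k$. If $\cf(\be)>\om$, then every $\be_l$ has cofinality $\cf(\be)$, and preimages of clubs under the maps $h\res\acc(G_{\be_l})$ are clubs. So in that case $Q$ is club in $\be$ and $h^k[Q]$ is cofinal in $\be_k$.

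Let $\de\in Q$. For $1\le l<k$, the ordinal $h^l(\de)$ lies in $\acc(G_\be)\cap\de=\acc(G_\de)$. So $k(\de)\ge k$, and $\de_l=h^l(\de)$ for $l\le k$. We claim that
$$
\de\prec\be\quad\text{if and only if}\quad G_\be\cap[\de_k,\be_k)=\es.
$$
If the intersection is empty, then $\de_k\notin G_\de$, so $k(\de)=k$, and $\rho(\de)=\min(G_\be\setminus\de_k)=\rho(\be)$. Conversely, if $\de\prec\be$, then $\min(G_\be\setminus\de_k)=\rho(\de)=\rho(\be)\ge\be_k$. This proves the claim.

It follows that $P(\be)$ is a final segment of $Q$, so $(E,\prec)$ is a closed tree. The limit ordinal $\be_k$ is not a limit point of $G_\be$. Therefore $P(\be)$ is unbounded in $\be$ whenever $\cf(\be)>\om$, and every $\be\in E\cap S$ is a long node.

Finally, along any chain the value $\rho(\de)$ is constant, while $\de_{k(\de)}\le\rho(\de)$ is strictly increasing. Fix injections $e_\rho:\rho+1\to\lam$ for $\rho<\ka$. Then $\de\mapsto e_{\rho(\de)}(\de_{k(\de)})$ shows that the tree is special. Lemmas \ref{lem:specialsquare} and \ref{lem:glue} give coherent clubs $c^0_\be\seq P(\be)\seq\acc(G_\be)$.
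\end{proof}

\subsection{Points of Nonreflection}\label{ss:marked}

For this subsection, fix a sequence $\la U_\iota:\iota<\ka\ra\in L$ of subsets of $\ka$. Let $W=\{(\iota,\al):\al\in U_\iota\}$ and $W_\be=W\cap(\be\times\be)$.

\begin{definition}
Let $\be<\ka$. An ordinal $\nu$ is a \textbf{$\be$-level} if $L_\nu\models\zfm$, $\be$ is a regular uncountable cardinal of $L_\nu$, and $W_\be\in L_\nu$. We say that $\nu$ \textbf{marks} $\be$ if, in addition, $U_\iota\cap\be$ is nonstationary in $L_\nu$ for some $\iota<\be$. We call $\be$ \textbf{marked} if some $\nu$ marks it.
\end{definition}

Club many $\be<\ka$ have a $\be$-level, as one sees by collapsing the hull of $\be\cup\{\ka,W\}$ in $L_{(\ka^+)^L}$. Also, if $\be$ is regular and uncountable in $L$ and some $U_\iota\cap\be$ with $\iota<\be$ is nonstationary in $L$, then $(\be^+)^L$ marks $\be$.

\begin{lemma}\label{lem:marked}
There is a closed tree $(E,\prec)$, where $E$ is the set of marked ordinals, and there is a function $\ell$ on $E$, such that:
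\begin{enumerate}
\item $\ell(\be)<\be$, and $\ell(\de)=\ell(\be)$ whenever $\de\prec\be$;
\item if $\de$ is an inner node, then $\de\notin U_{\ell(\de)}$;
\item every marked ordinal of uncountable cofinality is a limit node.
\end{enumerate}
\end{lemma}
\begin{proof}
For marked $\be$, let $\nu(\be)$ be the least ordinal marking $\be$. Let $\ell(\be)$ be the least $\iota$ such that $U_\iota\cap\be$ is nonstationary in $L_{\nu(\be)}$. For $\de<\be$, let $H_\be(\de)$ be the elementary substructure of $L_{\nu(\be)}$ consisting of the sets definable there from parameters in $\de\cup\{\be,W_\be\}$. Define
$$
\de\prec\be\quad\text{if and only if}\quad\de<\be\text{ and }H_\be(\de)\cap\be=\de.
$$

Suppose that $\de\prec\be$, and let $\pi:L_{\bar\nu}\to L_{\nu(\be)}$ be the inverse of the collapse of $H_\be(\de)$. Then $\pi\res\de$ is the identity, $\pi(\de)=\be$, and $\pi(W_\de)=W_\be$. The ordinal $\ell(\be)$ is definable from $\be$ and $W_\be$, so it is below $\de$. By elementarity, $\bar\nu$ marks $\de$. If some $\nu'<\bar\nu$ marked $\de$, then $\pi(\nu')<\nu(\be)$ would mark $\be$. So $\bar\nu=\nu(\de)$, and $\ell(\de)=\ell(\be)$. For $\ga<\de$ we have $H_\be(\ga)=\pi[H_\de(\ga)]$, and hence $\ga\prec\be$ if and only if $\ga\prec\de$. It is clear that $P(\be)$ is closed below $\be$. Thus $(E,\prec)$ is a closed tree and (1) holds.

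For (2), let $\de\prec\be$, and let $C$ be the $<_L$-least club in $\be$ which lies in $L_{\nu(\be)}$ and is disjoint from $U_{\ell(\be)}$. Then $C\in H_\be(\de)$. So $C\cap\de$ is unbounded in $\de$, and $\de\in C$.

For (3), suppose that $\cf(\be)>\om$, and let $\ga<\be$. Fix a formula. The ordinals below $\be$ which it defines from parameters in $\ga\cup\{\be,W_\be\}$ form a set in $L_{\nu(\be)}$, by replacement. This set is bounded, since $\be$ is regular and uncountable there. There are only countably many formulas, so $H_\be(\ga)\cap\be$ is bounded in $\be$. Iterating $\om$ times yields $\de\prec\be$ above $\ga$.
\end{proof}

The last lemma of this section will keep the partial square of Lemma \ref{lem:singular} away from the one that we obtain on the marked ordinals.

\begin{lemma}\label{lem:avoid}
Suppose that $\be\in S$ is singular in $L$, has a $\be$-level, and is not marked. Then only boundedly many $\de\in\acc(G_\be)$ are marked.
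\end{lemma}
\begin{proof}
By \eqref{eq:below}, $W_\be\in J_{s(\be)}$. Let $\de\in\acc(G_\be)$ be large enough that Theorem \ref{thm:square}(3) provides $\pi:J_{s(\de)}\to J_{s(\be)}$ with $W_\be\in\ran(\pi)$. Since $\pi\res\de$ is the identity and $\pi(\de)=\be$, the preimage of $W_\be$ is $W_\de$.

Suppose that $\nu$ marks $\de$. Then $\nu<s(\de)$ by \eqref{eq:below}, so $L_\nu\in J_{s(\de)}$. As $\pi$ is $\Sigma_0$-elementary, $\pi(L_\nu)$ is transitive, and $\pi$ restricts to a fully elementary map from $L_\nu$ to $\pi(L_\nu)$. Therefore $\pi(L_\nu)=L_{\nu'}$ for some $\nu'$ which marks $\be$. This is a contradiction.
\end{proof}

\section{The Lower Bound}\label{sec:final}

We now assemble the results of the previous sections. Assume that $2^\mu=\lam$ and that there is no $\lam$-complete $\ka$-Souslin tree. In this section $\tr$ is always computed in $L$. Let $N_0$ be the set of ordinals below $\ka$ which are regular and uncountable in $L$, and let
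$$
\cG=\{U\in L:U\seq\ka\text{ and }S\setminus U\text{ is almost squared}\}.
$$
By Lemma \ref{lem:singular}, $N_0\in\cG$. By Corollary \ref{cor:engine}(2), every member of $\cG$ is stationary in $V$, and hence in $L$. The following proposition is the step that we iterate.

\begin{proposition}\label{prop:step}
Suppose that $\la U_\iota:\iota<\ka\ra\in L$ and that $U_\iota\in\cG$ for each $\iota$. Then
$$
U^*=\{\be\in N_0:\be\in\tr(U_\iota)\text{ for all }\iota<\be\}
$$
belongs to $\cG$.
\end{proposition}
\begin{proof}
We use the notation of Subsection \ref{ss:marked} for this sequence, and we take $(E,\prec)$ and $\ell$ from Lemma \ref{lem:marked}. For each $\iota$, choose a club $D_\iota$ such that $(S\cap D_\iota)\setminus U_\iota$ is squared. Let $D$ be a club which is contained in the diagonal intersection of the $D_\iota$ and consists of ordinals $\be$ having a $\be$-level.

Consider the restriction of $(E,\prec)$ to $D$. If $\de$ is a long inner node of the restriction and $\ell(\de)=\iota$, then $\iota<\de$, and so $\de\in(S\cap D_\iota)\setminus U_\iota$. By Lemma \ref{lem:glue}, the long inner nodes of the restriction form a squared set. By Corollary \ref{cor:engine}(1), the set of all its long nodes is almost squared. Every marked $\be\in S\cap\acc(D)$ is such a node, by Lemma \ref{lem:marked}(3). So there is a club $D'\seq\acc(D)$ such that
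$$
A_1=\{\be\in S\cap D':\be\text{ is marked}\}
$$
is squared. By Lemma \ref{lem:glue}, we may choose witnessing clubs $c_\be\seq P(\be)$ for $\be\in A_1$. These clubs consist of marked ordinals.

Next let
$$
A_2=\{\be\in S\cap D':\be\text{ is singular in $L$ and is not marked}\}.
$$
For $\be\in A_2$, let $m(\be)$ be the supremum of the marked members of $\acc(G_\be)$. Then $m(\be)<\be$ by Lemma \ref{lem:avoid}. Let $c_\be=c^0_\be\setminus(m(\be)+1)$, where $c^0_\be$ comes from Lemma \ref{lem:singular}. This club contains no marked ordinals. If $\de\in\acc(c_\be)$, then $G_\de=G_\be\cap\de$ and $m(\be)<\de$. So $m(\be)$ is the supremum of the marked members of $\acc(G_\de)$, and it depends only on $\de$. Hence the clubs $c_\be$ for $\be\in A_2$ cohere.

The clubs attached to $A_1$ are disjoint from those attached to $A_2$. Therefore $A_1\cup A_2$ is squared.

Finally, let $\be\in(S\cap D')\setminus U^*$. Either $\be$ is singular in $L$, or it is regular in $L$ and some $U_\iota\cap\be$ with $\iota<\be$ is nonstationary in $L$. In the second case $\be$ is marked. So in both cases $\be\in A_1\cup A_2$, and thus $S\setminus U^*$ is almost squared.
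\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Working in $L$, fix surjections $e_\xi:\ka\to\xi$ for $0<\xi<(\ka^+)^L$, and define by recursion
$$
N_\xi=\{\be\in N_0:\be\in\tr(N_{e_\xi(\iota)})\text{ for all }\iota<\be\}.
$$
By induction on $\xi$, using Proposition \ref{prop:step}, each $N_\xi$ belongs to $\cG$. So each $N_\xi$ is stationary.

The rest of the argument takes place in $L$. Since $N_0$ is stationary, $\ka$ is inaccessible. We observe that $\tr(N_\xi)\seq N_\xi$ for every $\xi$. This is clear for $\xi=0$. Suppose that $\xi>0$, $\be\in\tr(N_\xi)$, and $\iota<\be$. Then $N_\xi\cap(\iota,\be)$ is contained in $\tr(N_{e_\xi(\iota)})$, so the latter set is stationary in $\be$. It follows that $N_{e_\xi(\iota)}$ is stationary in $\be$, as required.

Consequently, if $\eta<\xi$, then all sufficiently large members of $N_\xi$ lie in $\tr(N_\eta)\seq N_\eta$. Let $\cH$ be the collection of $X\seq\ka$ which contain $N_\xi\cap C$ for some $\xi<\ka^+$ and some club $C$. Then $\cH$ is a proper filter, and $N_0\in\cH$. It is normal, because any $\ka$ many indices are bounded below $\ka^+$ and the club filter is normal. If $N_\xi\cap C\seq X$, then $\tr(X)$ contains $\tr(N_\xi)\cap\acc(C)$, and so it contains all sufficiently large members of $N_{\xi+1}\cap\acc(C)$. Hence $X\cap\tr(X)\in\cH$. Thus $\cH$ witnesses that $\ka$ is greatly Mahlo.
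\end{proof}

We end with two questions. Our argument spends one application of the Souslin Hypothesis on each step of the Mahlo hierarchy, and we do not know how to continue it past the last step.

\begin{question}
Is a greatly Mahlo cardinal enough to obtain a model of $\ch$ with no $\om_2$-Souslin trees? Or must $\om_2$ be weakly compact in $L$ in any such model?
\end{question}

The second alternative would follow from a positive answer to the next question, which asks whether $2^{\om_1}=\om_2$ can be removed from Rinot's theorem \cite{Rinot}.

\begin{question}
Do $\ch$ and $\square(\om_2)$ imply that there is an $\om_2$-Souslin tree?
\end{question}

\end{document}
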